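\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,graphicx}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\ty}[1]{\textsf{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Exaggeration and correction of narratives:\\ A direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We revisit the urn game of Bauch, Dolgopolov and Foerster, in which a biased sender tells an ambiguity-averse receiver how to read public data. Their main theoretical result is that exaggeration by the sender and correction by the receiver both grow with the bias, while net persuasion first rises and then falls. The original proof averages over a list of sixteen equilibria and draws on a companion paper. We prove the full result from one table of expected payoffs and need neither. A narrative maximizes a translate of the receiver's own objective, and three simple deviations leave room for only one low, one middle and one high action when the bias is low. The predictions then follow from bounds.
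\end{abstract}

{\footnotesize{\it Keywords:} Narratives, cheap talk, max-min expected utility, comparative statics

{\it JEL: C72, D81, D82, D83}}

\section{Introduction}

An adviser who cannot change the data can still dispute which observations matter. If her listener knows her interests, he will discount what she says. A larger conflict of interest should then produce both bolder claims and heavier discounting.

\citet[henceforth BDF]{BDF} turn this intuition into predictions for a laboratory experiment. Three balls are drawn in public, each from a known urn or from an unknown one. Only the sender sees where each ball came from. Her report implies a recommended guess of the unknown urn's composition, and the receiver then makes his own guess. Across the biases $0$, $1$ and $3$, recommendations move further above the receiver's action (their Proposition~3) and further above the action warranted by the truth (Proposition~4). The net effect on the action is largest at bias $1$ (Proposition~5). These three statements are Theorem~\ref{thm} below.

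The proof in BDF is an enumeration. It lists the sixteen equilibria with the most actions at bias $1$ and evaluates the averages over them. That the list is complete, and that no information is transmitted at bias $3$, is left for the reader to check. For bias $0$ it appeals to a result taken from \citet{BF}.

Our proof rests on two observations. First, the sender selects her narrative by maximizing the receiver's worst-case payoff, shifted by her bias. Her recommendation can therefore be read off from his problem. Second, the model under which all data are noise always receives an action of $4$, $5$ or $6$. At bias $1$, the option to imitate this model leaves room for at most one action below it and one above it. Together these observations confine actions and recommendations to a few values, and the comparison between biases $1$ and $3$ holds equilibrium by equilibrium. We do not need the exact averages that BDF report along the way. The only average over equilibria that we evaluate is that of an indifferent sender who obtains $5$ and $7$ equally often.

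{\bfseries Related literature. }%
Narratives are modeled as likelihood functions by \citet{SS}. \citet{BF} place them in a cheap-talk game and allow, among other rules, the max-min preferences of \citet{GS}. \citet{Colo} studies cheap talk about probabilities with an ambiguity-averse receiver. The game, the rule for selecting narratives and the theorem considered here are due to BDF, and the equilibria that we use as examples at bias $1$ appear in their list. Lemma~\ref{lem:action}(i) is a discrete form of the hedging property in \citet{BF}. The idea of separating induced actions by a sender's upward deviation goes back to \citet[Lemma~1]{CS}. We prove what we need of both. Equilibria of discrete cheap-talk games need not be interval partitions \citep{Frug}, and our argument does not presuppose that cells are intervals.

Section~\ref{sec:theory} sets up the game and states the results. Section~\ref{sec:conclusion} concludes. All proofs are in Appendix~\ref{app}.

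\section{Theory}\label{sec:theory}

\subsection{Model}

The state $\theta$ is uniform on $\{0,\dots,10\}$. A sender (she) and a receiver (he) see a history $h$ of three draws, each red or black. Let $h^\Sigma$ be the number of red draws. A \emph{model} $m\in M=2^{\{1,2,3\}}$ names the informative draws. Given $\theta$, draws are independent, and draw $k$ is red with probability $\theta/10$ if $k\in m$ and $1/2$ otherwise. The sender learns the true model and reports a model at no cost. The receiver then picks an action $a\in A=\{0,\dots,10\}$.

\paragraph{Payoffs.}
A sender with bias $b$ earns $\max\{1300-300|\theta+b-a|,0\}$. The receiver earns the same expression with $b=0$. Fix $h$. If $m$ contains $i$ red and $j$ black draws, put
\begin{equation}\label{eq:V}
V_m(x)=\frac{\sum_{\theta=0}^{10}\theta^i(10-\theta)^j\max\{1300-300|\theta-x|,0\}}
{\sum_{\theta=0}^{10}\theta^i(10-\theta)^j},
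\end{equation}
with $0^0=1$. By Bayes' rule, action $a$ is worth $V_m(a)$ to the receiver and $V_m(a-b)$ to the sender. A receiver who knows only that the model lies in a nonempty set $C\subseteq M$ maximizes
\[
F_C(a)=\min_{m\in C}V_m(a)
\]
over $A$. His action $\alpha(C)$ is the maximizer closest to $5$.\footnote{BDF state this tie-breaking rule for single models. It is also the rule for sets of models that yields the values in their appendix. The rows of Table~\ref{tab:V} are quasi-concave, so the maximizers of $F_C$ form an interval and $\alpha(C)$ is well defined.} The \emph{bliss point} of $m$ is $\beta_m=\alpha(\{m\})$, and $\beta(C)=\{\beta_m:m\in C\}$.

\paragraph{Equilibrium concept.}
As in BDF, strategies are pure and distinct reports induce distinct actions. An \emph{equilibrium} is thus a partition of $M$ into \emph{cells} with distinct actions such that
\[
V_m(\alpha(C)-b)\ge V_m(\alpha(C')-b)\qquad\text{for all cells $C,C'$ and all $m\in C$.}
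\]
It is \emph{maximal} if no equilibrium for the same $(h,b)$ has more cells. We say that $m$ \emph{prefers} $a$ to $a'$ if $V_m(a-b)>V_m(a'-b)$.

\paragraph{Narratives.}
By Assumption~1 of BDF, the report sent in a cell is the member of that cell which would give the sender the best worst-case payoff if it were believed. Its bliss point is the \emph{recommendation}
\begin{equation}\label{eq:gamma}
\gamma(C)=\argmax_{x\in\beta(C)}F_C(x-b).
\end{equation}
Our proof shows that this maximizer is unique wherever it is needed.

\subsection{Equilibrium analysis}

We name a model by the colors of its informative draws, so that \ty{RBB} has one red and two black ones. The models \ty{B}, \ty{BB}, \ty{BBB} are called \emph{black}, and \ty{R}, \ty{RR}, \ty{RRR} are called \emph{red}. Table~\ref{tab:V} evaluates \eqref{eq:V} and is our only numerical input.

\begin{table}[ht]
\centering
\caption{Expected payoffs $V_m(x)$, rounded to integers. Bliss points are in bold.}
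\label{tab:V}
\resizebox{\textwidth}{!}{%
\begin{tabular}{l|rrrrrrrrrrrrr|cccc}
\toprule
&\multicolumn{13}{c|}{$x$}&\multicolumn{4}{c}{Copies if $h^\Sigma=$}\\
$m$&$-2$&$-1$&0&1&2&3&4&5&6&7&8&9&10&0&1&2&3\\
\midrule
\ty{BBB}&345&578&842&\textbf{925}&874&727&514&325&192&104&51&22&8&1&&&\\
\ty{BB}&283&486&725&\textbf{832}&831&741&580&417&284&180&104&53&23&3&1&&\\
\ty{B}&207&367&564&682&\textbf{727}&705&622&518&415&313&218&136&73&3&2&1&\\
\ty{RBB}&55&149&296&492&672&790&\textbf{820}&755&620&456&297&168&80&&1&&\\
$\emptyset$&109&200&318&409&473&509&518&\textbf{518}&518&509&473&409&318&1&1&1&1\\
\ty{RB}&32&90&188&330&485&623&720&\textbf{755}&720&623&485&330&188&&2&2&\\
\ty{RRB}&8&31&80&168&297&456&620&755&\textbf{820}&790&672&492&296&&&1&\\
\ty{R}&11&33&73&136&218&313&415&518&622&705&\textbf{727}&682&564&&1&2&3\\
\ty{RR}&2&8&23&53&104&180&284&417&580&741&831&\textbf{832}&725&&&1&3\\
\ty{RRR}&0&2&8&22&51&104&192&325&514&727&874&\textbf{925}&842&&&&1\\
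\bottomrule
\end{tabular}}
\end{table}

Each row rises strictly up to its bliss point and falls strictly afterwards, except that $V_\emptyset$ is flat on $\{4,5,6\}$. Exchanging the colors and replacing $x$ by $10-x$ leaves \eqref{eq:V} unchanged. We call this \emph{reflection}. A strict inequality between rounded entries also holds exactly. The ties that we use are exact as well: every entry $518$ equals $5700/11$, and $V_{\ty{RB}}(4)=V_{\ty{RB}}(6)$ by reflection.

\begin{lemma}[Actions]\label{lem:action}
Let $C\subseteq M$ be nonempty.
\begin{enumerate}[(i)]
\item $\min\beta(C)\le\alpha(C)\le\max\beta(C)$.
\item If $\emptyset\in C$, all maximizers of $F_C$ lie in $\{4,5,6\}$. In this case $\alpha(C)=4$ exactly when $1\in\beta(C)$ and $C$ has no red model, and $\alpha(C)=6$ exactly when $9\in\beta(C)$ and $C$ has no black model. The maximizer of $F_M$ is unique.
\item If $C$ contains an \ty{R} and each of its members is red, \ty{RB} or \ty{RRB}, then $F_C$ has a unique maximizer. It is $8$ if all members are red, and $7$ otherwise.
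\end{enumerate}
\end{lemma}

The objective in \eqref{eq:gamma} is a translate of $F_C$, so recommendations require no further calculation.

\begin{lemma}[Recommendations]\label{lem:rec}
Let $b\in\{0,1,3\}$.
\begin{enumerate}[(i)]
\item If no maximizer of $F_C$ is below $\max\beta(C)-b$, then $\gamma(C)=\max\beta(C)$.
\item If $F_C$ has a unique maximizer and $\alpha(C)+b\in\beta(C)$, then $\gamma(C)=\alpha(C)+b$.
\end{enumerate}
\end{lemma}

\begin{proposition}[Equilibrium outcomes]\label{prop}
If $b=0$, the only maximal equilibrium groups the models by bliss point. If $b=3$, the only equilibrium is $\{M\}$. If $b=1$, a maximal equilibrium consists of
\begin{enumerate}[(i)]
\item a lower cell of black models, unless $h^\Sigma=3$,
\item a middle cell containing $\emptyset$, and
\item an upper cell made up of all models with $\beta_m\ge6$ and possibly some copies of \ty{RB}, unless $h^\Sigma=0$.
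\end{enumerate}
For $b\in\{1,3\}$, actions and recommendations are as in Table~\ref{tab:out}.
\end{proposition}

\begin{table}[ht]
\centering
\caption{Pairs (action, recommendation) in maximal equilibria.}
\label{tab:out}
\begin{tabular}{c|ccc|c}
\toprule
&\multicolumn{3}{c|}{$b=1$}&$b=3$\\
$h^\Sigma$&Lower cell&Middle cell&Upper cell&$M$\\
\midrule
0&$(1,1)$ or $(2,2)$&$(4,5)$ or $(5,5)$&--&$(4,5)$\\
1&$(1,1)$ or $(2,2)$&$(5,5)$&$(7,8)$ or $(8,8)$&$(5,8)$\\
2&$(2,2)$&$(5,5)$&$(7,8)$&$(5,8)$\\
3&--&$(5,5)$&$(8,9)$&$(6,9)$\\
\bottomrule
\end{tabular}
\end{table}

In particular, communication becomes strictly coarser across the three biases. The largest number of cells falls from $3$ to $2$ to $1$ if $h^\Sigma\in\{0,3\}$, and from $5$ to $3$ to $1$ otherwise.\footnote{Propositions~1 and~2 of BDF assert, for all $b\in\{0,\dots,10\}$, that cells are intervals and that their largest number is non-increasing in $b$. They are taken from \citet{BF}, where payoffs are strictly concave. With payoffs truncated at zero they fail for a very large bias. If $h^\Sigma=0$ and $b=10$, every induced action is at most $5$ and pays the sender nothing. Grouping models by bliss point is then an equilibrium with three cells. Separating the copies of \ty{B} from the rest, with actions $2$ and $4$, is an equilibrium whose cells are not both intervals. The three biases of the experiment are not affected by this example.}

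\subsection{Predictions}

Draw a maximal equilibrium and a model $m$ uniformly and independently, and let $C$ be the cell of $m$. The receiver's \emph{correction} and the sender's \emph{exaggeration} have means
\[
\Delta^R(h,b)=\mathbb E[\gamma(C)-\alpha(C)]
\quad\text{and}\quad
\Delta^S(h,b)=\mathbb E[\gamma(C)-\beta_m].
\]
Let $\Delta^R(b)$ and $\Delta^S(b)$ be their unweighted averages over the eight histories.

\begin{theorem}[BDF, Propositions 3--5]\label{thm}
For every history $h$,
\begin{enumerate}[(i)]
\item $0=\Delta^R(h,0)<\Delta^R(h,1)<\Delta^R(h,3)$, and
\item $0=\Delta^S(h,0)<\Delta^S(h,1)<\Delta^S(h,3)$.
\end{enumerate}
Hence $\Delta^R(b)$ and $\Delta^S(b)$ are strictly increasing on $\{0,1,3\}$. Moreover,
\begin{enumerate}[(i),start=3]
\item $\Delta^S(b)-\Delta^R(b)$ is zero for $b=0$ and $b=3$, and positive for $b=1$.
\end{enumerate}
\end{theorem}

The step from bias $1$ to bias $3$ is visible in Table~\ref{tab:out}. At bias $1$ no correction exceeds $1$, while at bias $3$ none is below $1$. Also, no recommendation at bias $1$ exceeds the one made at bias $3$.

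\section{Conclusion}\label{sec:conclusion}

The predictions tested by BDF follow from a few deviations and from the fact that both agents' choices maximize the same lower envelope, up to a shift. The argument also shows where the selection of equilibria matters. Exaggeration and correction are larger at bias $3$ than at bias $1$ whichever maximal equilibrium is played. Positive net persuasion does depend on the selection. If at bias $1$ the models are always grouped by the bliss points $\{1,2\}$, $\{4,5\}$ and $\{6,8,9\}$, which is a maximal equilibrium, net persuasion is $-3/64$.

\begin{thebibliography}{9}
\bibitem[Bauch et~al.(2026)]{BDF}
Bauch, G., A. Dolgopolov, and M. Foerster (2026). Strategic communication of narratives: An experiment. arXiv:2609.10074.
\bibitem[Bauch and Foerster(2024)]{BF}
Bauch, G. and M. Foerster (2024). Strategic communication of narratives. arXiv:2410.23259.
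\bibitem[Colo(2024)]{Colo}
Colo, P. (2024). Communicating about confidence: Cheap talk with an ambiguity-averse receiver. \emph{American Economic Journal: Microeconomics} 16, 43--75.
\bibitem[Crawford and Sobel(1982)]{CS}
Crawford, V. P. and J. Sobel (1982). Strategic information transmission. \emph{Econometrica} 50, 1431--1451.
\bibitem[Frug(2016)]{Frug}
Frug, A. (2016). A note on optimal cheap talk equilibria in a discrete state space. \emph{Games and Economic Behavior} 99, 180--185.
\bibitem[Gilboa and Schmeidler(1989)]{GS}
Gilboa, I. and D. Schmeidler (1989). Maxmin expected utility with non-unique prior. \emph{Journal of Mathematical Economics} 18, 141--153.
\bibitem[Schwartzstein and Sunderam(2021)]{SS}
Schwartzstein, J. and A. Sunderam (2021). Using models to persuade. \emph{American Economic Review} 111, 276--323.
\end{thebibliography}

\appendix
\section{Proofs}\label{app}

All payoff comparisons refer to Table~\ref{tab:V}, and payoffs are quoted as rounded there.

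\subsection{Proofs of Lemmas \ref{lem:action} and \ref{lem:rec}}

\begin{proof}[Proof of Lemma \ref{lem:action}]
(i) If $x<\min\beta(C)$, moving to $x+1$ strictly raises $V_m$ for every $m\in C$. The only exception is $m=\emptyset$ and $x=4$, where the payoff is unchanged and ties favor $5$. So $\alpha(C)\neq x$. Reflection gives the upper bound.

(ii) By reflection, assume $h^\Sigma\le1$, so that $9\notin\beta(C)$. If $1\notin\beta(C)$, then $F_C(5)=\max V_\emptyset$. Thus $5$ is a maximizer, and all maximizers lie in $\{4,5,6\}$. If $1\in\beta(C)$ and $C$ has no red model, then $F_C(4)\ge514$, while $F_C\le509$ elsewhere. If $1\in\beta(C)$ and $C$ has a red model, then $C$ contains \ty{BB} and \ty{R}, and $F_C(5)=417$, while $F_C\le415$ elsewhere. The set $M$ falls under one of the last two cases.

(iii) We have $F_C\le V_{\ty R}$. If all members are red, equality holds at the peak $8$ of $V_{\ty R}$. If $C$ contains an \ty{RB}, then $F_C(7)=623$, while $F_C\le622$ elsewhere. If it contains \ty{RRB} but no \ty{RB}, then $F_C(7)=705$, while $F_C\le672$ elsewhere.
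\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rec}]
Let $z$ be the smallest maximizer of $F_C$, and let $-2\le x<y<z$. Every row rises up to column $1$, so $z\ge1$ and $F_C(y)<F_C(z)$. Choose $m\in C$ with $V_m(y)=F_C(y)$. Then $V_m(y)<V_m(z)$, so $y$ is on the rising part of $V_m$, and $F_C(x)\le V_m(x)<F_C(y)$. Hence $F_C$ is strictly increasing on $\{-2,\dots,z\}$. Both claims now follow from \eqref{eq:gamma}.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

By Lemma~\ref{lem:action}(i), all induced actions lie in $\{1,\dots,9\}$.

\paragraph{No bias.}
Grouping models by bliss point gives each model its bliss point and is an equilibrium. Take a maximal equilibrium with actions $a_1<\dots<a_n$, and let $\ell_i$ be the least bliss point in cell $i$. By reflection, assume that $\emptyset$ receives an action of at most $5$. Then
\[
\ell_1\le a_1<\ell_2\le a_2<\dots<\ell_n\le a_n,
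\]
because a member of cell $i$ with bliss point at most $a_{i-1}$ would prefer $a_{i-1}$ to $a_i$. By maximality, the $\ell_i$ list all of $\beta(M)$. If $\emptyset$ received $4$, its cell would have $\ell_i=1$ and $a_i=4$ by Lemma~\ref{lem:action}(ii), and the list would skip the bliss point $2$. So $\emptyset$ receives $5$. The reflected argument then shows that the greatest bliss points of the cells also list $\beta(M)$ in increasing order. Each cell therefore has a single bliss point.

\paragraph{High bias.}
Suppose that two actions $a<a'$ are used. The cell of $a$ contains a model $m$ with $\beta_m\ge a$. If $a'-3\le\beta_m$, then $m$ prefers $a'$ to $a$ by the shape of its row. Otherwise $\beta_m<a'-3\le6$, and
\[
V_m(a-3)\le V_m(\beta_m-3)<V_m(6)\le V_m(a'-3).
\]
The middle inequality holds in every row with $\beta_m\le5$ except \ty{BBB}. For \ty{BBB} we have $h^\Sigma=0$ and $a'\le5$, and the chain holds with $2$ in place of $6$. So $m$ deviates, and $\{M\}$ is the only equilibrium. For $h^\Sigma=0,1,2,3$, Lemma~\ref{lem:action}(ii) gives the actions $4,5,5,6$, and Lemma~\ref{lem:rec} gives the recommendations $5,8,8,9$.

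\paragraph{Low bias.}
Group the models by the bliss points $\{1,2\}$, $\{4,5\}$ and $\{6,8,9\}$, omit empty groups, and move any number of copies of \ty{RB} to the last group. Call the result a \emph{reference partition}. By Lemma~\ref{lem:action} and reflection, the groups have actions $2$, $5$, and $7$ or $8$, with $7$ whenever an \ty{RB} was moved. Comparing columns $1$, $4$, and $6$ or $7$ shows that this is an equilibrium. So a maximal equilibrium has at least two cells, and at least three if $h^\Sigma\in\{1,2\}$.

Three deviations restrict every equilibrium.
\begin{enumerate}[(a)]
\item \emph{All red models are in the cell with the highest action.} Indeed, they always prefer a higher action.
\item \emph{At most one action below $4$ is used, and its cell has only black models.} The model $\emptyset$ receives $4$, $5$ or $6$, and any model that is not black prefers each of these to every action below $4$. A cell with such an action is thus black and has action $1$ or $2$. Every model prefers $2$ to $1$.
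\item \emph{The actions $4$ and $5$ are not both used.} A cell with action $4$ contains a model that is not black, and that model prefers $5$ to $4$.
\end{enumerate}

Now fix a maximal equilibrium. Its cells are as claimed by (b) and (c) if $h^\Sigma=0$, and by (a) if $h^\Sigma=3$. Let $h^\Sigma\in\{1,2\}$, and let $T$ be the cell with the highest action $t$. By (b) and (c), we have $t\ge6$, and another action of at least $4$ is used. Black models and \ty{RBB} prefer that action to $t$, so they are not in $T$. Nor is $\emptyset$. Otherwise Lemma~\ref{lem:action}(ii) would give $t=6$ and $h^\Sigma=2$. As \ty{RB} and \ty{RRB} prefer $6$ to all lower actions, only the single \ty{B} would remain to fill two further cells.

Lemma~\ref{lem:action}(iii) now gives $t\in\{7,8\}$. The other cells have no red model, so their actions are at most $6$. The model \ty{RRB}, if present, prefers $t$ to these and belongs to $T$. The other actions are therefore at most $5$, and (b) and (c) leave exactly one lower and one middle cell.

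It remains to fill in Table~\ref{tab:out}. The model \ty{B} prefers both $4$ and $5$ to $1$, and models with bliss point $1$ prefer $2$ to every other action. Hence
\begin{equation}\label{eq:lower}
\begin{aligned}
&\text{if the lower action is $1$, every \ty{B} is in the middle cell;}\\
&\text{if it is $2$, every model with bliss point $1$ is in the lower cell.}
\end{aligned}
\end{equation}
By Lemma~\ref{lem:action}(i), in both cases the lower action is the greatest bliss point of its cell, and this cell contains a model with bliss point $1$ if there is one. For $h^\Sigma\ge1$ there is at most one such model, so the middle action is $5$ by Lemma~\ref{lem:action}(ii). The upper action is given by Lemma~\ref{lem:action}(iii). Finally, a cell with action $7$ recommends $8$ by Lemma~\ref{lem:rec}(ii). Every other cell recommends its greatest bliss point by Lemma~\ref{lem:rec}(i), since the maximizers of $F_C$ are at least $1$, $4$ and $8$ in a lower, middle and upper cell, respectively.\qed

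\subsection{Proof of Theorem \ref{thm}}

At $b=0$, action, recommendation and bliss point coincide, so $\Delta^R(h,0)=\Delta^S(h,0)=0$. In each row of Table~\ref{tab:out}, every correction and every recommendation at $b=1$ is at most its counterpart at $b=3$, and strictly smaller in the cell with the lowest action. This proves the last inequalities in (i) and (ii).

No correction at $b=1$ is negative, so (i) follows once some maximal equilibrium has a positive one. For $h^\Sigma\ge1$, take the reference partition with all copies of \ty{RB} moved. For $h^\Sigma=0$, separate \ty{BBB} from the other models. The actions are $1$ and $4$, and columns $0$ and $3$ show that this is an equilibrium. This proves (i).

Call $\alpha(C)-\beta_m$ the \emph{gain} of a model $m$ in cell $C$. The total gain of the eight models, averaged over maximal equilibria, is
\[
G(h,b)=8\bigl(\Delta^S(h,b)-\Delta^R(h,b)\bigr).
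\]
For $h^\Sigma=0,1,2,3$ there are $1,3,3,1$ histories, and the bliss points sum to $15,32,48,65$. Hence $G(h,3)=17,8,-8,-17$, which averages to zero. For $b=1$ we claim that
\begin{equation}\label{eq:G}
G(h,1)\ge 3,\ 2,\ -1,\ -4\qquad\text{for }h^\Sigma=0,1,2,3,\text{ respectively.}
\end{equation}
No black model has a negative gain. By \eqref{eq:lower}, either every \ty{B} gains at least $2$ or every model with bliss point $1$ gains $1$.
\begin{enumerate}
\item $h^\Sigma=0$. The black models gain at least $4$ in total, and $\emptyset$ loses at most $1$.
\item $h^\Sigma=1$. The black models gain at least $1$ in total, and \ty{RBB} gains $1$. The only possible loss is $1$ for \ty{R}. It occurs only if an \ty{RB} is in the upper cell, and that model gains $2$.
\item $h^\Sigma=2$. By Proposition~\ref{prop}, the maximal equilibria are the reference partitions. Each \ty{RB} receives $5$ and $7$ equally often, so the actions sum on average to $2+5+2\cdot6+4\cdot7=47$.
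\item $h^\Sigma=3$. The actions sum to $5+7\cdot8=61$.
\end{enumerate}
This proves \eqref{eq:G}. Summing over histories gives
\[
64\bigl(\Delta^S(1)-\Delta^R(1)\bigr)\ge3+3\cdot2-3\cdot1-4>0,
\]
which completes (iii). Finally, $8\Delta^S(h,1)=G(h,1)+8\Delta^R(h,1)$ is positive for $h^\Sigma\le1$ by \eqref{eq:G}. For $h^\Sigma=2$ and $h^\Sigma=3$, the upper cell has correction $1$ and at least four and seven members, so the sum is at least $-1+4$ and $-4+7$, respectively. This completes (ii).\qed

\end{document}
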